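\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dL}{\mathbb{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\liml}{\overset{\mathcal{L}}{\longrightarrow}}
\newcommand{\eql}{\overset{\mathcal{L}}{=}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[On the elephant random walk with stops]
{On the elephant random walk with stops\\ playing heads or tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elephant random walk; Mittag-Leffler distribution; Coupling;
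Law of the iterated logarithm; Asymptotic normality}
\subjclass[2010]{Primary: 60G50; Secondary: 60F05; 60F15}

\begin{abstract}
Bercu proved that the number of moves of the elephant random walk with stops has a
Mittag-Leffler limit, and he described the position of the walk in the diffusive, critical
and superdiffusive regimes. We give a short proof of all these results which uses no central
limit theorem and no law of the iterated logarithm for martingales. The walk is known to be an
ordinary elephant random walk run by an independent clock. One identity involving gamma
variables gives the limit law of the clock, the positivity of the limit and the Gaussian
fluctuations around it. A coupling with a fair coin reduces the ordinary walk to a weighted sum
of independent signs, to which the theorems of Lindeberg and Kolmogorov apply.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-I}

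Random walks that remember their whole past are basic models of anomalous diffusion. A
prominent example is the elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST}, in which
each step repeats or reverses a uniformly chosen earlier step. Its limit theory was developed
in \cite{BB,B18,CGS1,CGS2,KT}.

Kumar, Harbola and Lindenberg \cite{KHL} also allowed the elephant to rest. The resulting
elephant random walk with stops (ERWS) depends on $s\in[0,1]$ and on nonnegative numbers
$p,q,r$ with sum one. The first step $X_1$ equals $1$ with probability $s$ and $-1$ otherwise.
Given $\cF_n=\sigma(X_1,\ldots,X_n)$, an index $k$ is drawn uniformly from $\{1,\ldots,n\}$, and
\begin{equation}
\label{STEP}
X_{n+1}=\begin{cases}
\phantom{-}X_k &\text{with probability } p,\\
-X_k &\text{with probability } q,\\
\phantom{-}0 &\text{with probability } r.
\end{cases}
\end{equation}
As in \cite{B22}, our standing assumption is $0<r<1$. The values $p=0$ and $q=0$ are allowed.
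The position and the number of moves at time $n$ are
\[
S_n=X_1+\cdots+X_n,\qquad \Sigma_n=X_1^2+\cdots+X_n^2.
\]
We call $(\Sigma_n)$ the clock, and we put
\[
a=p-q=2p+r-1,\qquad b=1-r,\qquad p_r=\frac pb,\qquad \alpha=\frac ab=2p_r-1\in[-1,1].
\]
The diffusive, critical and superdiffusive regimes are $p_r<3/4$, $p_r=3/4$ and $p_r>3/4$,
that is, $\alpha<1/2$, $\alpha=1/2$ and $\alpha>1/2$.

Gut and Stadtm\"uller \cite{GS} showed that $\Sigma_n/n^b$ converges. Bercu \cite{B22}
identified the limit and proved nine theorems on $S_n$. He works with a martingale whose
normalized quadratic variation has a random limit, and he checks in each regime the hypotheses
of Heyde's limit theorems \cite{H} for such martingales. In the superdiffusive regime he also
needs an induction on mixed moments of the clock and the quadratic variation, as well as exact
formulas for several joint moments of $S_n$ and $\Sigma_n$.

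The work closest to ours is that of Liang \cite{L}, see also Murahara and Tokumitsu
\cite{MuT}. Liang represents the ERWS as an ordinary ERW run by an independent clock, and
deduces rates of normal approximation and deviation estimates. One can recover the results of
\cite{B22} from this representation and the literature, but doing so only moves the
difficulty. The proofs for the ERW in \cite{B18,CGS1,CGS2,KT} rest on the martingale central
limit theorem, on Stout's law of the iterated logarithm \cite{S} or a Brownian embedding, and
on Heyde's theorem. The fluctuations of the clock are needed too, and they are derived in
\cite{MiT,BF} from Heyde's theorem again.

Our purpose is to prove all the results of \cite{B22} without any of these tools. We keep the
time change, which takes a few lines to verify, and we compare each of its two components with
a sum of independent variables. The limit of the clock becomes exactly a gamma variable after
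multiplication by an independent, nearly deterministic factor. The steps of the ERW rarely
differ from the tosses of a fair coin, unless $q=0$, in which case this walk is trivial. About
martingales we use only Doob's convergence theorem and the Azuma--Hoeffding inequality. The
deepest result that we quote is Kolmogorov's law of the iterated logarithm for independent
signs. No result on elephant walks or urns is assumed, and the ideas that we borrow are
credited where they appear.

Section \ref{S-ML} states the results on the clock and Section \ref{S-MR} those on the
position. Lemma \ref{L-ML} and Theorems \ref{T1} to \ref{T9} carry the same numbers as in
\cite{B22}. The two comparisons are made in Section \ref{S-K}. Appendices A to C draw the
conclusions in the three regimes.

\section{On the Mittag-Leffler and gamma distributions}
\label{S-ML}

\begin{deff}
A nonnegative random variable $X$ follows the Mittag-Leffler distribution with parameter $b$ if
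$\dE[X^m]=m!/\Gamma(1+mb)$ for every integer $m\geq1$. Equivalently,
$\dE[e^{tX}]=\sum_{m\geq0}t^m/\Gamma(1+mb)$ for every real $t$.
\end{deff}

For an integer $n\geq1$ and a real $t>-n$, write $n^{(t)}=\Gamma(n+t)/\Gamma(n)$. Thus
$n^{(m)}=n(n+1)\cdots(n+m-1)$ when $m$ is a positive integer. For fixed $t$,
\begin{equation}
\label{POCH}
(n+1)^{(t)}=\Big(1+\frac tn\Big)n^{(t)},\qquad n^{(t)}=n^t\big(1+O(1/n)\big).
\end{equation}
Let $(G_n)$ be the partial sums of a sequence of independent exponential variables with mean
one, independent of the walk. Then $G_n$ has a gamma distribution and $\dE[G_n^t]=n^{(t)}$.

\begin{lem}
\label{L-ML}
The ratio $\Sigma_n/n^{b}$ converges to a random variable $\Sigma$, almost surely and in
$\dL^m$ for every integer $m\geq1$. For every $n\geq1$,
\begin{equation}
\label{GAMMA}
\big(\Sigma_n,\ \Sigma\, G_n^{\,b}\big)\eql\big(\Sigma_n,\ G_{\Sigma_n}\big).
\end{equation}
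In particular, $\Sigma>0$ almost surely and
\begin{equation}
\label{MOMSIG}
\dE[\Sigma^t]=\frac{\Gamma(1+t)}{\Gamma(1+bt)}\qquad\text{for all real } t\geq0,
\end{equation}
so that $\Sigma$ follows the Mittag-Leffler distribution with parameter $b=1-r$.
\end{lem}

In what follows, $\cN$ is a standard Gaussian variable and $\Sigma'$ is a copy of $\Sigma$
independent of $\cN$.

\begin{lem}
\label{L-FL}
Let $D_n=(\Sigma_n-n^b\Sigma)/\sqrt{\Sigma_n}$. Then $(D_n,\Sigma_n/n^b)\liml(\cN,\Sigma')$.
\end{lem}

Both lemmas are established in Section \ref{S-K}.

\begin{rem}
The clock has the law of the number of blocks in the Ewens--Pitman partition with parameters
$(b,0)$. For its limit, see also \cite[Theorem 3.8]{P}, and for its fluctuations, see
\cite{MiT,BF}. The use of rising factorials in our proof comes from \cite{B22}. Identity
\eqref{GAMMA} reflects the classical embedding of urns in branching processes \cite{AK,J}. Our
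point is that it can be read off from the factorial moments, and that it reduces Lemma
\ref{L-FL} to the central limit theorem for $G_n$.
\end{rem}

\begin{rem}
Lemma \ref{L-ML} holds trivially for $r=0$. The value $r=1$ must be excluded, because then
$\Sigma_n=1$ for all $n$. Our normalization is that of \cite[Lemma 2.1]{B22}. The extra factor
$1/\Gamma(2-r)$ in formula (1.5) of the arXiv version of that paper should be omitted.
\end{rem}

\section{Main results}
\label{S-MR}

All the theorems of this section are due to Bercu \cite{B22}. A formula containing $\pm$ is
asserted for each of the two signs. A ratio that is undefined because $\Sigma_n$ is too small
may be given any value, since $\Sigma_n\to\infty$ almost surely.

\subsection{The diffusive regime}
Suppose that $p_r<3/4$, and define $\sigma_r>0$ by
\[
\sigma_r^2=\frac{1}{1-2\alpha}=\frac{1-r}{3(1-r)-4p}.
\]

\begin{thm}
\label{T1}
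Almost surely, $S_n/n\to0$.
\end{thm}

\begin{thm}
\label{T2}
Almost surely,
\[
\limsup_{n\to\infty}\frac{\pm S_n}{\sqrt{2\Sigma_n\log\log\Sigma_n}}=\sigma_r,\qquad
\limsup_{n\to\infty}\frac{\pm S_n}{\sqrt{2n^{1-r}\log\log n}}=\sigma_r\sqrt\Sigma.
\]
Hence the squares of these ratios have upper limits $\sigma_r^2$ and $\sigma_r^2\Sigma$.
\end{thm}

\begin{thm}
\label{T3}
As $n\to\infty$,
\[
\frac{S_n}{\sqrt{\Sigma_n}}\liml\sigma_r\,\cN,\qquad
\frac{S_n}{\sqrt{n^{1-r}}}\liml\sigma_r\sqrt{\Sigma'}\,\cN.
\]
\end{thm}

\subsection{The critical regime}
Suppose that $p_r=3/4$.

\begin{thm}
\label{T4}
Almost surely, $S_n/n\to0$.
\end{thm}

\begin{thm}
\label{T5}
Almost surely,
\begin{align*}
\limsup_{n\to\infty}\frac{\pm S_n}{\sqrt{2\Sigma_n\log\Sigma_n\log\log\log\Sigma_n}}&=1,\\
\limsup_{n\to\infty}\frac{\pm S_n}{\sqrt{2n^{1-r}\log n\log\log\log n}}&=\sqrt{(1-r)\Sigma}.
\end{align*}
Hence the squares of these ratios have upper limits $1$ and $(1-r)\Sigma$.
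\end{thm}

\begin{thm}
\label{T6}
As $n\to\infty$,
\[
\frac{S_n}{\sqrt{\Sigma_n\log\Sigma_n}}\liml\cN,\qquad
\frac{S_n}{\sqrt{n^{1-r}\log n}}\liml\sqrt{(1-r)\Sigma'}\,\cN.
\]
\end{thm}

\subsection{The superdiffusive regime}
Suppose that $p_r>3/4$. Recall that $a=2p+r-1$ and $b=1-r$, and define $\tau_r>0$ by
\[
\tau_r^2=\frac{1}{2\alpha-1}=\frac{1-r}{4p-3(1-r)}.
\]

\begin{thm}
\label{T7}
The ratio $S_n/n^a$ converges to a non-degenerate random variable $L$, almost surely and in
$\dL^m$ for every integer $m\geq1$.
\end{thm}

\begin{thm}
\label{T8}
The limit $L$ satisfies
\begin{align*}
\dE[L]&=\frac{2s-1}{a\,\Gamma(a)},&
\dE[L^2]&=\frac{1}{(4p-3b)\Gamma(2a)},\\
\dE[L^3]&=\frac{2p(2s-1)}{a(4p-3b)\Gamma(3a)},&
\dE[L^4]&=\frac{6(8p^2-4pb-b^2)}{(8p-5b)(4p-3b)^2\Gamma(4a)}.
\end{align*}
\end{thm}

\begin{thm}
\label{T9}
As $n\to\infty$,
\[
\frac{S_n-n^aL}{\sqrt{\Sigma_n}}\liml\tau_r\,\cN,\qquad
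\frac{S_n-n^aL}{\sqrt{n^{1-r}}}\liml\tau_r\sqrt{\Sigma'}\,\cN.
\]
\end{thm}

\begin{rem}
The proofs show that $L=\Sigma^\alpha\Lambda$, where $\Lambda$ is the limit of an ordinary ERW
independent of $\Sigma$, and they give every moment of $L$ through \eqref{MOML} and
\eqref{REC}. They also locate the Gaussian variable of Theorem \ref{T9}. It comes from the
ordinary walk when $q>0$, and from the clock when $q=0$.
\end{rem}

\section{Two keystone comparisons}
\label{S-K}

\subsection{The clock and the gamma variables}

\begin{proof}[Proof of Lemma \ref{L-ML}]
Given $\cF_n$, the clock increases by one with probability $b\Sigma_n/n$ and otherwise stays
put. By \eqref{POCH}, for every integer $m\geq1$,
\[
\dE\big[\Sigma_{n+1}^{(m)}\,\big|\,\cF_n\big]
=\Big(1+\frac{b\Sigma_n}{n}\cdot\frac{m}{\Sigma_n}\Big)\Sigma_n^{(m)}
=\Big(1+\frac{mb}{n}\Big)\Sigma_n^{(m)}.
\]
Hence $\Sigma_n^{(m)}/n^{(mb)}$ is a positive martingale. The case $m=1$ shows that
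$\Sigma_n/n^b$ has a finite almost sure limit $\Sigma$. As $\Sigma_n^m\leq\Sigma_n^{(m)}$, the
sequence $\Sigma_n/n^b$ is bounded in every $\dL^m$, so it converges in every $\dL^m$.
Therefore
\[
\frac{\Sigma_n^{(m)}}{n^{(mb)}}
=\frac{n^{mb}}{n^{(mb)}}\prod_{j=0}^{m-1}\frac{\Sigma_n+j}{n^b}\longrightarrow\Sigma^m
\qquad\text{in }\dL^1,
\]
and the martingale property gives
\begin{equation}
\label{COND}
\dE[\Sigma^m\,|\,\cF_n]=\frac{\Sigma_n^{(m)}}{n^{(mb)}}.
\end{equation}
Multiplying by $\dE[G_n^{mb}]=n^{(mb)}$, we find for $1\leq k\leq n$ that
\[
\dE\big[(\Sigma\,G_n^{\,b})^m\,\big|\,\Sigma_n=k\big]=k^{(m)}=\dE[G_k^m].
\]
A gamma distribution is determined by its moments, so \eqref{GAMMA} follows. For $n=1$ it says
that $\Sigma\,G_1^{\,b}$ has the law of $G_1$. Thus $\Sigma>0$ almost surely, and taking
moments of order $t$ gives \eqref{MOMSIG}.
\end{proof}

The next lemma carries limit theorems through the clock.

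\begin{lem}
\label{L-TR}
Let $(Y_k)$ be a sequence of real random variables independent of the clock. Almost surely,
$(Y_{\Sigma_n})$ and $(Y_k)$ have the same upper limit. If $Y_k\liml\sigma\cN$ for some
$\sigma>0$, then $(Y_{\Sigma_n},\Sigma_n/n^b)\liml(\sigma\cN,\Sigma')$.
\end{lem}

\begin{proof}
The clock starts at $1$, has increments in $\{0,1\}$ and tends to infinity because $\Sigma>0$.
This proves the first claim. If $\varphi_k$ is the characteristic function of $Y_k$, then
independence and dominated convergence give
\[
\dE\big[e^{itY_{\Sigma_n}+iu\Sigma_n/n^b}\big]
=\dE\big[\varphi_{\Sigma_n}(t)\,e^{iu\Sigma_n/n^b}\big]
\longrightarrow e^{-\sigma^2t^2/2}\,\dE\big[e^{iu\Sigma}\big].\qedhere
\]
\end{proof}

We shall use twice the inequality
\begin{equation}
\label{POWER}
|x^t-y^t|\leq x^{t-1}|x-y|\qquad(x,y>0,\ 0\leq t\leq1),
\end{equation}
which holds because $(y/x)^t$ lies between $1$ and $y/x$.

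\begin{proof}[Proof of Lemma \ref{L-FL}]
By the central limit theorem, $Y_k=(k-G_k)/\sqrt k\liml\cN$. Lemma \ref{L-TR} and
\eqref{GAMMA} then give
\[
\Big(\frac{\Sigma_n-\Sigma\,G_n^{\,b}}{\sqrt{\Sigma_n}},\ \frac{\Sigma_n}{n^b}\Big)
\liml(\cN,\Sigma').
\]
By \eqref{POWER}, the first coordinate differs from $D_n$ by at most
\[
\frac{\Sigma\,n^{b-1}|n-G_n|}{\sqrt{\Sigma_n}}
=n^{-r/2}\,|Y_n|\,\frac{\Sigma}{\sqrt{\Sigma_n/n^b}},
\]
which tends to zero in probability since $r>0$.
\end{proof}

\subsection{The position and the fair coin}

Let $(Z_k)_{k\geq1}$ be an ordinary ERW, that is, the position of the walk \eqref{STEP} with
$(p,q,r)$ replaced by $(p_r,1-p_r,0)$ and with the same $s$. Among its first $k$ steps,
$(k\pm Z_k)/2$ are equal to $\pm1$. Hence
\begin{equation}
\label{TRANS}
\dP(Z_{k+1}=Z_k\pm1\,|\,Z_1,\ldots,Z_k)=\frac12\Big(1\pm\frac{\alpha Z_k}{k}\Big).
\end{equation}
The following time change is the one used by Liang \cite{L}.

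\begin{lem}
\label{L-TC}
If $(Z_k)$ is independent of the clock, then the processes $(\Sigma_n,S_n)_{n\geq1}$ and
$(\Sigma_n,Z_{\Sigma_n})_{n\geq1}$ have the same law.
\end{lem}

\begin{proof}
The initial laws agree. Given a history ending at $(k,z)$ at time $n$, the first process moves
to $(k+1,z\pm1)$ with probability
\[
p\,\frac{k\pm z}{2n}+q\,\frac{k\mp z}{2n}
=\frac{bk}{n}\cdot\frac12\Big(1\pm\frac{\alpha z}{k}\Big),
\]
and otherwise stays put. For the second process, such a history specifies exactly
$\Sigma_1,\ldots,\Sigma_n$ and $Z_1,\ldots,Z_k$. By independence and \eqref{TRANS}, its
transition probabilities are the same.
\end{proof}

We may therefore assume from now on that $S_n=Z_{\Sigma_n}$, and we are free to choose the
construction of $(Z_k)$. Let $U_2,U_3,\ldots$ be uniform on $[-1,1]$, with these variables,
$Z_1$ and the clock all independent. Put
\[
Z_{k+1}=Z_k+\sgn\Big(U_{k+1}+\frac{\alpha Z_k}{k}\Big),\qquad\eta_{k+1}=\sgn(U_{k+1}).
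\]
Then \eqref{TRANS} holds, and the $\eta_k$ are independent fair signs. Define $\delta_{k+1}$ by
\begin{equation}
\label{NOISE}
Z_{k+1}=\Big(1+\frac\alpha k\Big)Z_k+\eta_{k+1}+\delta_{k+1}.
\end{equation}
Given $\cG_k=\sigma(Z_1,U_2,\ldots,U_k)$, the step $Z_{k+1}-Z_k$ differs from $\eta_{k+1}$ with
probability $|\alpha Z_k|/(2k)$, and the difference is then $\pm2$. The variable
$\delta_{k+1}$ is this difference minus its conditional mean. Consequently,
\begin{equation}
\label{DELTA}
\dE[\delta_{k+1}\,|\,\cG_k]=0,\qquad\dE[\delta_{k+1}^2]\leq\frac{2\,\dE|Z_k|}{k}.
\end{equation}
For $k\geq2$, let $c_k=1/k^{(\alpha)}\sim k^{-\alpha}$. Starting at $k=2$ lets us include
$\alpha=-1$. By \eqref{POCH} and \eqref{NOISE}, the usual martingale of the ERW
\cite{B18,CGS1} splits as
\begin{equation}
\label{SPLIT}
M_k=c_kZ_k=M_2+\sum_{j=3}^kc_j\eta_j+\sum_{j=3}^kc_j\delta_j.
\end{equation}
Since $|Z_k|\leq k$, we have $|\eta_j+\delta_j|\leq2$, so $|M_j-M_{j-1}|\leq2c_j$.

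\begin{rem}
Qin \cite{Q} drives several elephant walks by common uniform variables in order to compare
their distances to the origin. Approximations of the ERW by Gaussian processes are given in
\cite{CGS2,Z}. Formula \eqref{SPLIT} serves here as an elementary substitute for those
approximations, with the error controlled by \eqref{DELTA} alone.
\end{rem}

We need two classical facts about fair signs.

\smallskip
\noindent\textbf{Lindeberg's theorem.} \emph{If real numbers $x_{k,j}$ satisfy
$\sum_jx_{k,j}^2=1$ and $\sup_j|x_{k,j}|\to0$, then $\sum_jx_{k,j}\eta_j\liml\cN$.}
Infinite sums are allowed. Indeed, the characteristic function is $\prod_j\cos(tx_{k,j})$, and
$\log\cos x=-x^2/2+O(x^4)$ near zero.

\smallskip
\noindent\textbf{Kolmogorov's theorem} \cite{K}. \emph{If real numbers $x_j$ satisfy
$B_k=\sum_{j\leq k}x_j^2\to\infty$ and $x_k^2\log\log B_k=o(B_k)$, then almost surely}
\[
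\limsup_{k\to\infty}\frac{\pm\sum_{j\leq k}x_j\eta_j}{\sqrt{2B_k\log\log B_k}}=1.
\]

Let $v_k=\sum_{j=3}^kc_j^2$. From $c_k\sim k^{-\alpha}$ we get
\begin{equation}
\label{VK}
v_k\sim\frac{k^{1-2\alpha}}{1-2\alpha}\quad\text{if }\alpha<\frac12,\qquad\quad
v_k\sim\log k\quad\text{if }\alpha=\frac12.
\end{equation}

\begin{lem}
\label{L-M}
If $\alpha\leq1/2$, then
\[
\frac{M_k}{\sqrt{v_k}}\liml\cN\qquad\text{and}\qquad
\limsup_{k\to\infty}\frac{\pm M_k}{\sqrt{2v_k\log\log v_k}}=1\quad\text{a.s.}
\]
\end{lem}

\begin{proof}
Martingale increments are orthogonal, so
\[
\dE[Z_k^2]\leq c_k^{-2}\big(\dE[M_2^2]+4v_k\big)=O(k\log k).
\]
Hence $\dE[\delta_k^2]=O(k^{-1/3})$ by \eqref{DELTA}. Moreover $c_k^2/v_k=O(1/k)$ by
\eqref{VK}. The martingale $\sum_{j=3}^kc_j\delta_j/\sqrt{v_j}$ is therefore bounded in
$\dL^2$, and it converges almost surely. By Kronecker's lemma, \eqref{SPLIT} becomes
\[
M_k=\sum_{j=3}^kc_j\eta_j+o(\sqrt{v_k})\qquad\text{a.s.}
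\]
Finally, \eqref{VK} gives $v_k\to\infty$, $\max_{j\leq k}c_j^2=o(v_k)$ and
$c_k^2\log\log v_k=o(v_k)$. The theorems of Lindeberg and Kolmogorov thus apply to the last
sum.
\end{proof}

\appendix

\section{Proofs in the diffusive regime}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L-ML}, $|S_n|\leq\Sigma_n=O(n^{1-r})$ almost surely.
\end{proof}

\subsection{Law of the iterated logarithm and asymptotic normality}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
By \eqref{VK}, $v_k/c_k^2\sim\sigma_r^2k$ and $\log\log v_k\sim\log\log k$. So Lemma
\ref{L-M} reads
\[
\frac{Z_k}{\sqrt k}\liml\sigma_r\,\cN,\qquad
\limsup_{k\to\infty}\frac{\pm Z_k}{\sqrt{2k\log\log k}}=\sigma_r\quad\text{a.s.}
\]
Lemma \ref{L-TR} allows us to replace $k$ by $\Sigma_n$, which gives the first assertion of
each theorem. The convergence in law holds jointly with that of $\Sigma_n/n^b$, and almost
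surely $\Sigma_n\log\log\Sigma_n\sim\Sigma\,n^b\log\log n$. This gives the second assertions.
\end{proof}

\section{Proofs in the critical regime}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorem \ref{T4}]
The bound $|S_n|\leq\Sigma_n=O(n^{1-r})$ holds in every regime.
\end{proof}

\subsection{Law of the iterated logarithm and asymptotic normality}

\begin{proof}[Proof of Theorems \ref{T5} and \ref{T6}]
Now $v_k/c_k^2\sim k\log k$ and $\log\log v_k\sim\log\log\log k$. So Lemma \ref{L-M} reads
\[
\frac{Z_k}{\sqrt{k\log k}}\liml\cN,\qquad
\limsup_{k\to\infty}\frac{\pm Z_k}{\sqrt{2k\log k\log\log\log k}}=1\quad\text{a.s.}
\]
Apply Lemma \ref{L-TR} as before. To pass to the deterministic normalizations, use the joint
convergence in law and the almost sure equivalences $\Sigma_n\sim\Sigma\,n^b$,
$\log\Sigma_n\sim b\log n$ and $\log\log\log\Sigma_n\sim\log\log\log n$.
\end{proof}

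\section{Proofs in the superdiffusive regime}

\subsection{Almost sure convergence and moments}

\begin{proof}[Proof of Theorem \ref{T7}]
Here $v=\sum_{j\geq3}c_j^2$ is finite. Since $|M_j-M_{j-1}|\leq2c_j$, the Azuma--Hoeffding
inequality \cite{A} gives $\dP(|M_k-M_2|\geq x)\leq2e^{-x^2/(8v)}$ for $x>0$. Thus $(M_k)$ is
bounded in every $\dL^m$, and it converges to some $\Lambda$ almost surely and in every
$\dL^m$. The same then holds for $Z_k/k^\alpha$. As $a=\alpha b$,
\[
\frac{S_n}{n^a}=\Big(\frac{\Sigma_n}{n^b}\Big)^{\alpha}\,\frac{Z_{\Sigma_n}}{\Sigma_n^\alpha}
\longrightarrow L=\Sigma^\alpha\Lambda\qquad\text{a.s.}
\]
Conditioning on the clock gives
\[
\dE\Big[\Big|\frac{S_n}{n^a}\Big|^m\Big]\leq
\dE\Big[\Big(\frac{\Sigma_n}{n^b}\Big)^{m\alpha}\Big]\,
\sup_{k\geq1}\dE\Big[\Big|\frac{Z_k}{k^\alpha}\Big|^m\Big].
\]
For every $m$ this is bounded in $n$ by Lemma \ref{L-ML}, so the convergence holds in every
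$\dL^m$.

Finally, $\Sigma$ and $\Lambda$ are independent, so
$\Var(L)\geq\Var(\Sigma^\alpha)\,\dE[\Lambda^2]$. The first factor is positive because
$\dE[\Sigma\,|\,\cF_2]$ takes two values by \eqref{COND}. The second is at least
$\dE[M_2^2]>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T8}]
Let $\mu_m=\Gamma(1+m\alpha)\,\dE[\Lambda^m]$, computed for $s=1$. Reversing the first step
reverses the whole walk. Hence, for any $s$, independence and \eqref{MOMSIG} give
\begin{equation}
\label{MOML}
\dE[L^m]=\frac{\dE[X_1^m]\,\mu_m}{\Gamma(1+ma)},
\end{equation}
where $\dE[X_1^m]$ is $2s-1$ for odd $m$ and $1$ for even $m$. Take now $s=1$. We have
$\mu_0=1$, and $\mu_1=1$ because $\dE[\Lambda]=\dE[M_2]=(1+\alpha)/\Gamma(2+\alpha)$. The other
values follow from the fixed-point equation and moment recursion of Gu\'erin, Laulin and
Raschel \cite{GLR}, which we derive for completeness.

In the original description of $(Z_k)$, each step after the first is a uniformly chosen earlier
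step multiplied by an independent sign with mean $\alpha$. Let $\xi$ be the second step, so
that $\dE[\xi]=\alpha$. Paint the first step red and the second blue, and give each later step
the colour of the step it recalls. The number $J_k$ of red steps among the first $k$ starts from
$J_2=1$ and increases with probability $J_k/k$. By induction, $J_k$ is uniform on
$\{1,\ldots,k-1\}$. Given the first $k$ colours, the steps $3,\ldots,k$ recall, independently
and uniformly, earlier steps of their own colour. The two colours thus form two independent
elephant walks, and
\[
Z_k\eql Z'_{J_k}+\xi Z''_{k-J_k},
\]
where $Z'$ and $Z''$ are copies of $Z$, and $Z',Z'',\xi,J_k$ are independent. Realize $J_k$ as
$\lceil(k-1)V\rceil$ with $V$ uniform on $(0,1)$, divide by $k^\alpha$ and let $k\to\infty$.
We get
\[
\Lambda\eql V^\alpha\Lambda'+\xi(1-V)^\alpha\Lambda'',
\]
where $\Lambda'$ and $\Lambda''$ are copies of $\Lambda$ and the four variables on the right are
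independent. Expanding the $m$th power and using Euler's beta integral gives
\begin{equation}
\label{REC}
(1+m\alpha)\mu_m=\sum_{j=0}^m\binom mj\dE[\xi^j]\,\mu_j\,\mu_{m-j}.
\end{equation}
For $m=2,3,4$ this reads
\[
(2\alpha-1)\mu_2=2\alpha,\qquad 2\alpha\mu_3=3(1+\alpha)\mu_2,\qquad
(4\alpha-1)\mu_4=8\alpha\mu_3+6\mu_2^2.
\]
Since $\alpha=a/b$, we obtain
\[
\mu_2=\frac{2a}{2a-b},\qquad\mu_3=\frac{3(a+b)}{2a-b},\qquad
\mu_4=\frac{24a(2a^2+2ab-b^2)}{(4a-b)(2a-b)^2}.
\]
The theorem follows from \eqref{MOML}, because $\Gamma(1+ma)=ma\,\Gamma(ma)$ and $a=2p-b$.
\end{proof}

\subsection{Asymptotic normality}

\begin{proof}[Proof of Theorem \ref{T9}]
Let $Y_k=(Z_k-k^\alpha\Lambda)/\sqrt k$. This sequence is independent of the clock, and since
$L=\Sigma^\alpha\Lambda$,
\[
\frac{S_n-n^aL}{\sqrt{\Sigma_n}}=Y_{\Sigma_n}+R_n,\qquad\text{where}\quad
R_n=\Lambda\,\frac{\Sigma_n^\alpha-(n^b\Sigma)^\alpha}{\sqrt{\Sigma_n}}.
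\]
Both assertions of the theorem follow once we show that
\begin{equation}
\label{JOINT}
\Big(Y_{\Sigma_n}+R_n,\ \frac{\Sigma_n}{n^b}\Big)\liml(\tau_r\,\cN,\Sigma').
\end{equation}

If $\alpha=1$, then $Z_k=kZ_1$, $\Lambda=Z_1$ and $\tau_r=1$. Thus $Y_k=0$ and $R_n=Z_1D_n$,
where $Z_1$ is a sign independent of the clock. So \eqref{JOINT} follows from Lemma
\ref{L-FL} and the symmetry of $\cN$.

Suppose now that $1/2<\alpha<1$. By \eqref{POWER},
$|R_n|\leq|\Lambda|\,\Sigma_n^{\alpha-1}|D_n|$, which tends to zero in probability by Lemma
\ref{L-FL}. In view of Lemma \ref{L-TR}, it remains to prove that $Y_k\liml\tau_r\,\cN$. Put
$w_k=\sum_{j>k}c_j^2\sim\tau_r^2k^{1-2\alpha}$. By \eqref{SPLIT},
\[
\frac{\Lambda-M_k}{\sqrt{w_k}}
=\frac1{\sqrt{w_k}}\sum_{j>k}c_j\eta_j+\frac1{\sqrt{w_k}}\sum_{j>k}c_j\delta_j,
\]
where both series converge in $\dL^2$. The first term converges in law to $\cN$ by Lindeberg's
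theorem, as $\sup_{j>k}c_j^2/w_k=O(1/k)$. By orthogonality, the second has mean square at most
$\sup_{j>k}\dE[\delta_j^2]$. This tends to zero by \eqref{DELTA}, because
$\dE|Z_j|=O(j^\alpha)$ and $\alpha<1$. Since $w_k/c_k^2\sim\tau_r^2k$, we obtain
\[
\frac{Z_k-k^{(\alpha)}\Lambda}{\sqrt k}=\frac{M_k-\Lambda}{c_k\sqrt k}\liml\tau_r\,\cN.
\]
By \eqref{POCH}, $k^{(\alpha)}-k^\alpha$ is bounded, so $Y_k$ has the same limit in law.
\end{proof}

\end{document}
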